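\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lm}{\mathsf L}
\newcommand{\Rm}{\mathsf R}
\newcommand{\Hb}{\Hom^{\bullet}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\title{Coloured quiver mutation in higher Calabi-Yau categories}
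\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the coloured quiver mutation theorem of Buan and Thomas from $m$-cluster categories to all Hom-finite Krull-Schmidt $(m+1)$-Calabi-Yau triangulated categories. If the coloured quiver of a tilting object is monochromatic and sign-skew-symmetric, then their rule computes the quiver of a mutation exactly when the latter is monochromatic. We deduce that the rule holds along all mutation sequences in the higher cluster categories of weighted projective lines, del Pezzo surfaces and projective spaces. Examples show that the hypotheses cannot be dropped, and that some coloured quivers with a well-behaved mutation class have no categorical model.
\end{abstract}

\maketitle

\section*{Introduction}

A (cluster-)tilting object in an $(m+1)$-Calabi-Yau triangulated category can be mutated at each of its indecomposable summands \cite{iy}. For $m=1$, the effect on the Gabriel quiver is Fomin-Zelevinsky mutation. This was proved for cluster categories in \cite{bmr}, and for general $2$-Calabi-Yau categories without loops or two-cycles in \cite{birs}. Loops are treated in \cite{bmv}; see also \cite{gp}.

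For $m>1$, Buan and Thomas \cite{bt} replaced the Gabriel quiver by a coloured quiver, and proved a mutation rule for it in the $m$-cluster category of an acyclic quiver. They pointed out that the coloured quiver is defined in every $(m+1)$-Calabi-Yau category, and left mutation in this generality open. Their proof depends on the hereditary algebra, through the degrees of the complements.

King and Qiu \cite{kq} identified these coloured quivers with Ext-quivers of hearts, again for acyclic quivers. Oppermann \cite{o} described silting mutation of dg quiver algebras, including higher Ginzburg algebras; see also \cite{fm}. His rule needs such a presentation, and takes the differential as part of its input. Guo \cite{g2} proved periodicity results for complements in the associated cluster categories. In the purely triangulated setting, Marsh and Palu \cite{mp} gave a partial rule for rigid objects when $m=1$.

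In this paper we determine when the Buan-Thomas rule holds in an arbitrary $(m+1)$-Calabi-Yau category. Starting from a monochromatic, sign-skew-symmetric coloured quiver, it holds if and only if the quiver of the mutated object is monochromatic. If all quivers in a mutation class are monochromatic, no further assumption is needed. We use no dg enhancement, and we assume nothing about loops, negative extensions or the number of complements.

We then decide for which algebras $\Lambda$ with acyclic quiver the rule holds along all mutation sequences, in all the higher cluster categories of $\Lambda$. The answer is a condition on exceptional sequences. It is satisfied by hereditary algebras, which gives back the theorem of \cite{bt}, and by several families outside the scope of that theorem.

One might hope for more, namely that every coloured quiver with a well-behaved mutation class has a categorical model. This would be a higher analogue of the existence of non-degenerate potentials \cite{dwz}. We show that it is false for every $m\geq 2$.

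In section 1 we fix notation, and in section 2 we state the main results. Sections 3 to 5 deal with exchange triangles, their behaviour under mutation, and their symmetry. The main results are proved in section 6 and applied in section 7. Sections 8 and 9 contain the counterexamples.

\section{Higher Calabi-Yau categories}

Let $K$ be an algebraically closed field, let $D=\Hom_K(-,K)$, and let $m\geq1$. Throughout, $\C$ is a Hom-finite Krull-Schmidt triangulated $K$-category with a bifunctorial isomorphism
$$D\Hom(X,Y)\simeq\Hom(Y,X[m+1]).$$
We compose maps from right to left.

For an object $R$, let $\Zc_R$ consist of the objects $X$ with $\Hom(R,X[s])=0$ for $1\leq s\leq m$. Equivalently, $\Hom(X,R[s])=0$ for $1\leq s\leq m$. We call $R$ {\em rigid} if $R\in\Zc_R$, and {\em tilting} if $\Zc_R=\add R$. We write $[R]$ for the ideal of maps factoring through $\add R$.

\begin{thm}[{\cite[Section 4]{iy}}]\label{t:iy}
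Let $R$ be rigid, and let $\U_R=\Zc_R/[R]$.
\begin{itemize}
\item[(a)] The cone of a left $\add R$-approximation of an object of $\Zc_R$ lies in $\Zc_R$. This defines an autoequivalence $\sh1$ of $\U_R$, whose inverse is defined by right approximations.
\item[(b)] The category $\U_R$ is triangulated with suspension $\sh1$, and is $(m+1)$-Calabi-Yau.
\item[(c)] For $X\in\Zc_R$, the object $R\amalg X$ is tilting in $\C$ if and only if $X$ is tilting in $\U_R$.
\end{itemize}
\end{thm}

Let $X\to E\to Y\to$ be a triangle with $X,Y\in\Zc_R$ and $E\in\add R$. Its first map is a left and its second map a right $\add R$-approximation. If $C$ and $C'$ are the largest summands of $X$ and $Y$ in $\add R$, we can split off trivial triangles to obtain
\begin{equation}\label{e:split}
X/C\to B\to Y/C'\to,\qquad E\simeq B\amalg C\amalg C',
\end{equation}
where both approximations are minimal.

Let $T=\amalg_{i=1}^nT_i$ be a basic tilting object, and write $\U_i=\U_{T/T_i}$. Starting from $T_i^{(0)}=T_i$, minimal $\add(T/T_i)$-approximations give {\em exchange triangles}
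$$T_i^{(c)}\to B_i^{(c)}\to T_i^{(c+1)}\to\qquad(c\in\Z),$$
where $T_i^{(c)}$ is indecomposable and isomorphic to $T_i\sh c$ in $\U_i$. In general this sequence does not have period $m+1$, so we keep all integers $c$, as in \cite{mp}. For $k\neq i$, let $r_{ik}^{(c)}=r_{ik}^{(c)}(T)$ be the multiplicity of $T_k$ in $B_i^{(c)}$.

The {\em mutation} of $T$ at $j$ is the tilting object $\mu_jT=(T/T_j)\amalg T_j^{(1)}$. By definition,
\begin{equation}\label{e:shift}
r_{jk}^{(c)}(\mu_jT)=r_{jk}^{(c+1)}(T).
\end{equation}
An object obtained from $T$ by a sequence of mutations is {\em reachable} from $T$.

Put $d_i=\dim\End_{\U_i}(T_i)$, and let $\Irr(T_i,T_k)$ be the space of irreducible maps in $\add T$. Then $d_i=1$ if and only if the Gabriel quiver of $\End(T)$ has no loop at $i$. In that case $r_{ik}^{(0)}=\dim\Irr(T_i,T_k)$.

\section{Coloured quiver mutation}

A {\em coloured quiver} on the vertices $1,\dots,n$ has $q_{ik}^{(c)}$ arrows from $i$ to $k$ of colour $c\in\{0,\dots,m\}$. Colours are read modulo $m+1$. The following conditions are those of \cite{bt}, together with a weakening of the third.
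\begin{itemize}
\item[(I)] There are no loops.
\item[(II)] The quiver is {\em monochromatic}: for each pair $i,k$, at most one of the numbers $q_{ik}^{(c)}$ is non-zero.
\item[(III)] It is {\em skew-symmetric}: $q_{ik}^{(c)}=q_{ki}^{(m-c)}$.
\item[(III$'$)] It is {\em sign-skew-symmetric}: $q_{ik}^{(c)}\neq0$ if and only if $q_{ki}^{(m-c)}\neq0$.
\end{itemize}
For $Q$ satisfying (I), (II) and (III$'$), the quiver $\mu_j(Q)$ has no loops, and for $i\neq k$ its number of $c$-coloured arrows $i\to k$ is\footnote{In the displayed formula of the arXiv version of \cite{bt} the first two cases are interchanged. We follow the example and the algorithm given there.}
\begin{equation}\label{e:rule}
\begin{cases}
q_{ik}^{(c-1)}&\text{if }k=j,\\
q_{ik}^{(c+1)}&\text{if }i=j,\\
\max\{0,\ q_{ik}^{(c)}-\sum_{t\neq c}q_{ik}^{(t)}+\kappa_{ik}^{(c)}\}&\text{otherwise,}
\end{cases}
\end{equation}
where
$$\kappa_{ik}^{(c)}=(q_{ij}^{(c)}-q_{ij}^{(c-1)})\,q_{jk}^{(0)}+q_{ij}^{(m)}\,(q_{jk}^{(c)}-q_{jk}^{(c+1)}).$$

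The coloured quiver $Q_T$ of a tilting object $T$ is given by $q_{ik}^{(c)}=r_{ik}^{(c)}$ for $i\neq k$ and $0\leq c\leq m$. It satisfies (I) by definition, even if the Gabriel quiver has loops. Our main result is the following.

\begin{thm}\label{t:main}
Let $T$ be a tilting object in $\C$ such that $Q_T$ satisfies {\rm(II)} and {\rm(III$'$)}, and let $T'=\mu_jT$. Then $Q_{T'}=\mu_j(Q_T)$ if and only if $Q_{T'}$ satisfies {\rm(II)}.
\end{thm}

For a whole mutation class, the symmetry condition is automatic.

\begin{thm}\label{t:global}
Assume that $Q_U$ satisfies {\rm(II)} for every $U$ reachable from $T$. Then $Q_{\mu_jU}=\mu_j(Q_U)$ for all such $U$ and all $j$. The numbers $d_i$ do not depend on $U$, and each $Q_U$ satisfies
$$d_k\,q_{ik}^{(c)}=d_i\,q_{ki}^{(m-c)}.$$
In particular, {\rm(III)} holds for all $Q_U$ if the Gabriel quiver of $\End(T)$ has no loops.
\end{thm}

In an $m$-cluster category, (II) holds for every tilting object \cite{zz,bt}. So Theorem \ref{t:global} contains \cite[Theorem 2.1]{bt}.

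\bigskip
{\bf Example: $\mathbb P^2$, $m\geq2$}

By section \ref{s:exc}, the object $\mathcal O\amalg\mathcal O(1)\amalg\mathcal O(2)$ gives a mutation class to which these theorems apply. Its quiver has three arrows $1\to2$ and three arrows $2\to3$ of colour $0$, three arrows $1\to3$ of colour $1$, and the opposite arrows required by (III). After mutation at $2$, the arrows $1\to3$ are replaced by six arrows of colour $0$. Every quiver in the class is a triangle whose multiplicities are three times a Markov triple, and whose colours add up to $m-1$ in one direction. Hence the class does not come from an acyclic quiver.

\section{Multiplicities in exchange triangles}

In this section we fix $i\neq k$, and show that all the numbers $r_{ik}^{(c)}$ are controlled by one object of $\U_i$. Put $R=T/T_i$, and for $X\in\Zc_R$ let
$$F(X)=\rad(X,T_k)\big/\big(\rad(R,T_k)\circ\Hom(X,R)\big).$$
If $X$ has no summands in $\add R$, then $\dim F(X)$ is the multiplicity of $T_k$ in the minimal left $\add R$-approximation of $X$.

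\begin{lemma}\label{l:rep}
There is an object $M$ of $\U_i$ with $F\simeq\Hom_{\U_i}(-,M)$. In particular, $r_{ik}^{(c)}=\dim\Hom_{\U_i}(T_i\sh c,M)$ for all $c\in\Z$.
\end{lemma}

\begin{proof}
By \cite{rv} there is an Auslander-Reiten triangle $T_k[m]\to E\to T_k\to$. For $X\in\Zc_R$ we have $\Hom(X,T_k[m])=0$, and hence $\Hom(X,E)\simeq\rad(X,T_k)$.

We approximate $E$ by an object of $\Zc_R$, in the manner of \cite{iy}. Put $E_{m+1}=E$. For $s=m,\dots,1$, choose a triangle
$$E_s\to E_{s+1}\to R_s[s]\to$$
whose second map is a left $\add R[s]$-approximation. Let $s\leq t\leq m$, and consider the exact sequence
$$\Hom(R_s[s],R[t])\to\Hom(E_{s+1},R[t])\to\Hom(E_s,R[t])\to\Hom(R_s[s-1],R[t]).$$
The last term is zero. The first map is onto for $t=s$, and the second term is zero for $t>s$ by descending induction on $s$. So $\Hom(E_s,R[t])=0$, and $M=E_1$ lies in $\Zc_R$.

For $X\in\Zc_R$, the map $\Hom(X,E_s)\to\Hom(X,E_{s+1})$ is bijective if $s\geq2$. If $s=1$, it is onto, and its kernel consists of maps factoring through $R_1$. We obtain a natural surjection $\Hom(X,M)\to\rad(X,T_k)$ with kernel contained in $[R]$. Since this applies also to $X=R$, the image of $[R](X,M)$ is exactly $\rad(R,T_k)\circ\Hom(X,R)$.
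\end{proof}

\begin{lemma}\label{l:gap}
Let $e\in\Z$, and assume that $r_{ik}^{(c)}=0$ for $e-m\leq c<e$.
\begin{itemize}
\item[(a)] We have $r_{ik}^{(e)}=r_{ik}^{(e-m-1)}$.
\item[(b)] If $e=0$, then $r_{ik}^{(0)}=d_i\dim\Irr(T_i,T_k)$.
\item[(c)] If moreover $r_{ik}^{(e)}\neq0$ and $r_{ik}^{(c)}=0$ for $e<c\leq e+m$, then $T_i^{(m+1)}\simeq T_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The assumption says that $\Hom_{\U_i}(T_i\sh e,M\sh s)=0$ for $1\leq s\leq m$. Since $T_i\sh e$ is tilting in $\U_i$, we get $M\simeq T_i\sh e^a$ for some $a\geq0$. By the Calabi-Yau property of $\U_i$, both numbers in (a) equal $ad_i$.

If $e=0$, then $F(T_i)$ is free of rank $a$ over the local algebra $\End_{\U_i}(T_i)$. Its top is $\Irr(T_i,T_k)$, which proves (b).

In (c), the non-zero object $M$ lies both in $\add T_i\sh e$ and in $\add T_i\sh{e+m+1}$. Hence $T_i\sh{m+1}\simeq T_i$ in $\U_i$, and the claim follows.
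\end{proof}

\section{Complements after mutation}

We now compare the exchange triangles of $T_i$ before and after mutation at $j\neq i$. We mark the data of $T'=\mu_jT$ with a tilde. Conditions (II) and (III$'$) play no role in this section.

\begin{proposition}\label{p:compl}
Assume that $r_{ji}^{(0)}=0$. Then $\tilde d_i=d_i$, and $\tilde r_{ij}^{(c)}=r_{ij}^{(c-1)}$ for all $c\in\Z$. For each $k\neq i,j$, there are integers $0\leq\rho_c\leq r_{ij}^{(c)}r_{jk}^{(0)}$ such that
$$\tilde r_{ik}^{(c)}=r_{ik}^{(c)}+r_{ij}^{(c)}r_{jk}^{(0)}-\rho_c-\rho_{c-1}\qquad\text{for all }c\in\Z.$$
\end{proposition}

We use the two octahedra of \cite[Section 5]{bt}, but apply them to all $c$ at once. The information about complements which is available in the hereditary case is replaced by the two lemmas below.

Put $R_0=T/(T_i\amalg T_j)$, $T_j'=T_j^{(1)}$ and $R'=R_0\amalg T_j'$. By assumption, the exchange triangle
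$$T_j\xrightarrow{u}B\xrightarrow{v}T_j'\xrightarrow{w}T_j[1]$$
has $B\in\add R_0$. Write $X_c=T_i^{(c)}$, $p_c=r_{ij}^{(c)}$ and $B_i^{(c)}=T_j^{p_c}\amalg A_c$, with $A_c\in\add R_0$. Let $G\colon B_i^{(c)}\to X_{c+1}$ be the minimal right approximation, and let $g$ be its restriction to $T_j^{p_c}$.

The octahedral axiom, applied to $X_c\to T_j^{p_c}\amalg A_c\to B^{p_c}\amalg A_c$, gives triangles
\begin{gather}
X_c\to B^{p_c}\amalg A_c\xrightarrow{\alpha}Y_{c+1}\to X_c[1],\label{e:tri1}\\
X_{c+1}\xrightarrow{\beta}Y_{c+1}\xrightarrow{\gamma}(T_j')^{p_c}\xrightarrow{\delta}X_{c+1}[1].\label{e:tri2}
\end{gather}
Here $\delta=g[1]\circ w^{p_c}$, and the restriction of $\alpha$ to $A_c$ factors through $\beta$.

\begin{lemma}\label{l:delta}
The map $\delta$ is a minimal right $\add T_j'$-approximation.
\end{lemma}

\begin{proof}
Since $\Hom(B,X_{c+1}[1])=0$, every map $T_j'\to X_{c+1}[1]$ has the form $f[1]w$ with $f\colon T_j\to X_{c+1}$. The map $f$ factors through $G$. The part passing through $A_c$ factors through $u$, and $u[1]w=0$. So we may assume that $f=g\sigma$ with $\sigma\colon T_j\to T_j^{p_c}$. As $u$ is a left approximation, there is $\bar\sigma\colon T_j'\to(T_j')^{p_c}$ with
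\begin{equation}\label{e:sigma}
\sigma[1]\,w=w^{p_c}\,\bar\sigma.
\end{equation}
Thus $f[1]w=\delta\bar\sigma$, and $\delta$ is an approximation.

Suppose that $\delta\bar\sigma=0$ for a split monomorphism $\bar\sigma\colon T_j'\to(T_j')^{p_c}$. As $v$ is a right approximation, there is $\sigma$ satisfying (\ref{e:sigma}). Some component of $\bar\sigma$ is invertible. The corresponding component of $\sigma$ is not nilpotent, by (\ref{e:sigma}) and since $w\neq0$. So $\sigma$ is a split monomorphism.

From $(g\sigma)[1]w=0$ we see that $g\sigma$ factors through $u$. Hence $g\sigma=Ghu$ for some $h\colon B\to B_i^{(c)}$. Since $u$ is radical, $\sigma-hu\colon T_j\to B_i^{(c)}$ is a split monomorphism. It is annihilated by $G$, which contradicts the minimality of $G$.
\end{proof}

\begin{lemma}\label{l:Y}
The object $Y_{c+1}$ lies in $\Zc_{R'}$. Its largest summand $C_{c+1}$ in $\add R'$ is isomorphic to a summand of $B^{p_c}$.
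\end{lemma}

\begin{proof}
By (\ref{e:tri2}) we have $Y_{c+1}\in\Zc_{R_0}$. The exchange triangle of $T_j$ shows that $\Hom(T_j',X_{c+1}[s])=0$ for $2\leq s\leq m$. Now apply $\Hom(T_j',-)$ to (\ref{e:tri2}). Since $T_j'$ is rigid and $\delta$ is an approximation, we get $\Hom(T_j',Y_{c+1}[s])=0$ for $1\leq s\leq m$.

Let $\pi\colon Y_{c+1}\to T_j'$ be any map. Since $\Hom(X_{c+1},T_j[1])=0$, we have $\pi\beta=v\epsilon$ for some $\epsilon\colon X_{c+1}\to B$. Since $\Hom(T_j',B[1])=0$, we have $\epsilon=\epsilon'\beta$ for some $\epsilon'$. Hence $\pi=v\epsilon'+\pi'\gamma$ for some $\pi'$. The map $v$ is radical, and so is $\gamma$, because $\delta$ is right minimal. Thus $\pi$ is radical, and $T_j'$ is not a summand of $Y_{c+1}$.

It follows that $C_{c+1}\in\add R_0$, so $\Hom(C_{c+1},X_c[1])=0$. By (\ref{e:tri1}), the composition of $\alpha$ with the projection onto $C_{c+1}$ is a split epimorphism. Its restriction to $A_c$ factors through $X_{c+1}$, and is therefore radical. Hence its restriction to $B^{p_c}$ is a split epimorphism.
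\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compl}]
Apply the octahedral axiom to $Y_{c+1}[-1]\to X_c\to Y_c$. We get a triangle $Y_c\to E_c\to Y_{c+1}\to$, where $E_c$ is an extension of $(T_j')^{p_{c-1}}$ by $B^{p_c}\amalg A_c$. This extension splits, since $R'$ is rigid. So $E_c\in\add R'$.

For $c=-1$, the map $\delta\colon(T_j')^{p_{-1}}\to T_i[1]$ is zero, since $T'$ is rigid. It is also right minimal, so $p_{-1}=0$ and $Y_0\simeq T_i$. By Lemma \ref{l:Y} and (\ref{e:split}), the triangles $Y_c\to E_c\to Y_{c+1}\to$ are therefore, up to trivial summands, the exchange triangles of $T_i$ in $T'$. Moreover,
$$\widetilde B_i^{(c)}\amalg C_c\amalg C_{c+1}\simeq(T_j')^{p_{c-1}}\amalg B^{p_c}\amalg A_c.$$
Let $\rho_c$ be the multiplicity of $T_k$ in $C_{c+1}$. Counting the summands $T_j'$ and $T_k$, and using Lemma \ref{l:Y}, we obtain both formulas.

Finally, every map $T_j\to T_i$ factors through $u$, and every map $T_i\to T_j'$ factors through $v$. So $d_i$ and $\tilde d_i$ both equal $\dim\End(T_i)/[R_0]$.
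\end{proof}

\section{Symmetry and periodicity}

The next lemma relates the two directions between a pair of vertices.

\begin{lemma}\label{l:zero}
Let $s\geq0$. Then $r_{ji}^{(c)}=0$ for $0\leq c<s$ if and only if $r_{ij}^{(-1-c)}=0$ for $0\leq c<s$.
\end{lemma}

\begin{proof}
Each of the conditions $r_{ji}^{(0)}=0$ and $r_{ij}^{(-1)}=0$ says that all maps $T_j\to T_i$ factor through $\add(T/(T_i\amalg T_j))$. If they hold, then for $\mu_jT$ we have $\tilde r_{ji}^{(c)}=r_{ji}^{(c+1)}$ and $\tilde r_{ij}^{(-1-c)}=r_{ij}^{(-2-c)}$, by (\ref{e:shift}) and Proposition \ref{p:compl}. The claim follows by induction on $s$.
\end{proof}

\begin{proposition}\label{p:sym}
Assume that $Q_T$ satisfies {\rm(II)} and {\rm(III$'$)}.
\begin{itemize}
\item[(a)] If $q_{ji}^{(0)}\neq0$ for some $i$, then $T_j^{(m+1)}\simeq T_j$.
\item[(b)] We have $q_{ij}^{(c)}/d_i=q_{ji}^{(m-c)}/d_j\in\Z$ for all $i\neq j$ and all $c$.
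\end{itemize}
\end{proposition}

\begin{proof}
(a) We have $r_{ji}^{(c)}=0$ for $1\leq c\leq m$, and $r_{ij}^{(c)}=0$ for $0\leq c<m$. By Lemma \ref{l:zero}, also $r_{ji}^{(c)}=0$ for $-m\leq c<0$. Now use Lemma \ref{l:gap}(c).

(b) Let $e$ be the colour of the arrows $i\to j$, if there are any. By the assumptions and Lemma \ref{l:zero},
\begin{equation}\label{e:gaps}
r_{ij}^{(c)}=0\ \text{ for }e-m\leq c<e,\qquad r_{ji}^{(c)}=0\ \text{ for }-e\leq c<m-e.
\end{equation}
We show that (\ref{e:gaps}) alone implies $r_{ij}^{(e)}/d_i=r_{ji}^{(m-e)}/d_j\in\Z$. If $e>0$, mutate at $i$. By (\ref{e:shift}) and Proposition \ref{p:compl}, this replaces $e$ by $e-1$ and does not change the four numbers involved. So we may assume that $e=0$.

Put $a=\dim\Irr(T_i,T_j)$. By Lemma \ref{l:gap}(b), we have $r_{ij}^{(0)}=ad_i$. Passing to $\C^{\mathrm{op}}$ replaces $r_{ji}^{(c)}$ by $r_{ji}^{(-1-c)}$, so the same lemma gives $r_{ji}^{(-1)}=ad_j$. By Lemma \ref{l:gap}(a), we have $r_{ji}^{(m)}=r_{ji}^{(-1)}$.
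\end{proof}

\section{Proof of the main results}

We first prove Theorem \ref{t:main}. Write $q$ and $\tilde q$ for the numbers of arrows in $Q_T$ and $Q_{T'}$. Each of the two conditions in the theorem implies the following, which we may therefore assume.
\begin{itemize}
\item[($*$)] For each $l\neq j$, the arrows $j\to l$ in $Q_{T'}$ have at most one colour, and so do the arrows $l\to j$.
\end{itemize}

For the arrows starting in $j$, the rule follows from (\ref{e:shift}) once we know that $r_{jk}^{(m+1)}=r_{jk}^{(0)}$. If $r_{jk}^{(s)}\neq0$ for some $1\leq s\leq m$, both sides are zero, by ($*$) and (II). Otherwise the equality is Lemma \ref{l:gap}(a).

Now fix $i\neq j$. We show that the rule holds for the arrows $i\to j$, and that for each $k\neq i,j$ one of the following holds.
\begin{itemize}
\item[(A)] For all $c$ we have $\kappa_{ik}^{(c)}=0$ and $\tilde q_{ik}^{(c)}=q_{ik}^{(c)}$.
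\item[(B)] There are colours $a\neq b$ and an integer $z>0$ such that $\kappa_{ik}^{(a)}=z$, $\kappa_{ik}^{(b)}=-z$ and
$$\tilde q_{ik}^{(a)}-\tilde q_{ik}^{(b)}=q_{ik}^{(a)}-q_{ik}^{(b)}+z.$$
For all other $c$ we have $\kappa_{ik}^{(c)}=0$ and $\tilde q_{ik}^{(c)}=q_{ik}^{(c)}$.
\end{itemize}

\medskip
\noindent CASE I. Assume that $q_{ji}^{(0)}=0$. Then $r_{ij}^{(-1)}=0$ by Lemma \ref{l:zero}, and $r_{ij}^{(m)}=0$ by (III$'$). So Proposition \ref{p:compl} gives $\tilde q_{ij}^{(c)}=q_{ij}^{(c-1)}$ for every colour $c$.

If $r_{ij}^{(c)}r_{jk}^{(0)}=0$ for $-1\leq c\leq m$, the same proposition gives (A). Otherwise this product is non-zero for exactly one value $c=e$ in this range, and $0\leq e<m$. Put $z=q_{ij}^{(e)}q_{jk}^{(0)}$. Then
$$\tilde q_{ik}^{(e)}=q_{ik}^{(e)}+z-\rho_e,\qquad\tilde q_{ik}^{(e+1)}=q_{ik}^{(e+1)}-\rho_e,$$
and the other colours are unchanged. This is (B), with $(a,b)=(e,e+1)$.

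\medskip
\noindent CASE II. Assume that $q_{ji}^{(0)}\neq0$, so that $p=q_{ij}^{(m)}\neq0$. Put $U_s=\mu_j^sT$. Then $U_1=T'$, and $U_{m+1}\simeq T$ by Proposition \ref{p:sym}(a). For $1\leq s\leq m$ we have $r_{ji}^{(0)}(U_s)=q_{ji}^{(s)}=0$. So Proposition \ref{p:compl} applies to each of the $m$ mutations leading from $T'$ back to $T$. In particular,
$$r_{ij}^{(c)}(U_s)=\tilde r_{ij}^{(c+1-s)}\qquad\text{for }1\leq s\leq m+1\text{ and }c\in\Z.$$
Taking $s=m+1$, we find $\tilde r_{ij}^{(0)}=p$, and $\tilde r_{ij}^{(c)}=0$ for $-m\leq c<0$. By ($*$), also $\tilde r_{ij}^{(c)}=0$ for $0<c\leq m$. This proves the rule for the arrows $i\to j$.

It also shows that, for $1\leq s\leq m$ and $-1\leq c\leq m$, the number $r_{ij}^{(c)}(U_s)$ is $p$ if $c=s-1$, and is zero otherwise. Furthermore, $r_{jk}^{(0)}(U_s)=q_{jk}^{(s)}$. So the step from $U_s$ to $U_{s+1}$ leaves the arrows $i\to k$ unchanged unless $q_{jk}^{(s)}\neq0$.

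If there is no such $s\in\{1,\dots,m\}$, then $\tilde q_{ik}^{(c)}=q_{ik}^{(c)}$ for all $c$, and the two terms of $\kappa_{ik}^{(c)}$ cancel. This is (A). Otherwise there is exactly one such $s$. With $z=p\,q_{jk}^{(s)}$ we get
$$q_{ik}^{(s-1)}=\tilde q_{ik}^{(s-1)}+z-\rho,\qquad q_{ik}^{(s)}=\tilde q_{ik}^{(s)}-\rho$$
for some $\rho$, and the other colours are unchanged. This is (B), with $(a,b)=(s,s-1)$.

\medskip
It remains to show that the arrows $i\to k$ in $Q_{T'}$ are given by (\ref{e:rule}) if and only if they have at most one colour. In situation (A), both statements are true. Consider situation (B), and put $\Delta=\tilde q_{ik}^{(a)}-\tilde q_{ik}^{(b)}$.

Suppose that all arrows $i\to k$ in $Q_T$ have colour $a$ or $b$. Then (\ref{e:rule}) gives $\max\{0,\Delta\}$ arrows of colour $a$, $\max\{0,-\Delta\}$ arrows of colour $b$, and no others. This is correct if and only if one of $\tilde q_{ik}^{(a)}$ and $\tilde q_{ik}^{(b)}$ is zero.

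Suppose instead that $q_{ik}^{(c)}\neq0$ for a third colour $c$. Then $\tilde q_{ik}^{(c)}\neq0$ and $\tilde q_{ik}^{(a)}\geq\Delta=z$, while (\ref{e:rule}) gives fewer than $z$ arrows of colour $a$. So both statements are false. The proof of Theorem \ref{t:main} is complete.

\begin{proof}[Proof of Theorem \ref{t:global}]
Let $U$ be reachable, and suppose that $r_{ik}^{(e)}=r_{ik}^{(e)}(U)\neq0$, with $0\leq e\leq m$. Applying (II) to the objects $\mu_i^sU$, we see that among $m+1$ consecutive numbers $r_{ik}^{(c)}$ with $c\geq0$ at most one is non-zero. So the $m$ numbers following $r_{ik}^{(e)}$ vanish. By Lemma \ref{l:gap}(a) we get $r_{ik}^{(e+m+1)}\neq0$, and then the next $m$ numbers vanish too.

By Lemma \ref{l:gap}(c), the sequence $(r_{ik}^{(c)})_{c\in\Z}$ has period $m+1$. Thus the least $c\geq0$ with $r_{ik}^{(-1-c)}\neq0$ is $m-e$, and Lemma \ref{l:zero} gives $r_{ki}^{(m-e)}\neq0$. So $Q_U$ satisfies (III$'$), and Theorem \ref{t:main} and Proposition \ref{p:sym} apply.

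Mutation at $j$ preserves $d_j$, since $\sh1$ is an equivalence. It preserves $d_i$ for $i\neq j$ by Proposition \ref{p:compl}, applied once in Case I and $m$ times in Case II.
\end{proof}

\section{Exceptional sequences}\label{s:exc}

Let $\Lambda$ be a basic finite dimensional algebra whose quiver is acyclic. Let $m\geq\max\{1,\gldim\Lambda\}$, and put $N=m+2$. We write $\Hb(X,Y)=\amalg_s\Hom(X,Y[s])$.

Let $\Pi$ be the $N$-Calabi-Yau completion of $\Lambda$. By \cite[Section 4]{k}, it is a homologically smooth, bimodule $N$-Calabi-Yau dg algebra. Our bound on $m$ gives $H^0\Pi=\Lambda$ and $H^{>0}\Pi=0$. Let $\E\subset\per\Pi$ be the subcategory of dg modules with finite dimensional total cohomology. Restriction along the split surjection $\Pi\to\Lambda$ is a faithful triangle functor $\iota\colon\D^b(\Lambda)\to\E$, and by \cite[Lemma 4.4]{k},
\begin{equation}\label{e:lag}
\Hom(\iota X,\iota Y[s])\simeq\Hom(X,Y[s])\amalg D\Hom(Y,X[N-s]).
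\end{equation}

By \cite{g1} and \cite[Section 3]{g2}, the category $\C_m(\Lambda)=\per\Pi/\E$ satisfies the assumptions of section 1, and every silting object of $\per\Pi$ becomes a tilting object with the same endomorphism algebra. Hence silting mutation induces mutation. For hereditary $\Lambda$ we get the usual $m$-cluster category. In this section, {\em reachable} means reachable from $\Pi$.

For objects $X,Y$, define $\Lm_XY$ and $\Rm_YX$ by the triangles
$$\Hb(X,Y)\otimes X\to Y\to\Lm_XY\to,\qquad\Rm_YX\to X\to D\Hb(X,Y)\otimes Y\to.$$
A left, respectively right, {\em braid move} replaces two neighbours $(X,Y)$ in a sequence by $(\Lm_XY,X)$, respectively $(Y,\Rm_YX)$. We use these moves in two settings. On exceptional sequences in $\D^b(\Lambda)$ they define an action of the braid group \cite{b}. An object $X$ of $\E$ is {\em spherical} if $\Hb(X,X)\simeq K\amalg K[-N]$. In this case $\Lm_X$ and $\Rm_X$ are mutually inverse autoequivalences, and $\Rm_XX\simeq X[N-1]$, see \cite{st}. So the moves also act invertibly on sequences of spherical objects.

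Call a sequence {\em pure} if, for every sequence $(X_1,\dots,X_n)$ obtained from it by braid moves and all $a<b$, the space $\Hb(X_a,X_b)$ is concentrated in at most one degree. Call $\Lambda$ {\em pure} if its simple modules, ordered as an exceptional sequence, are pure. One may equally use the indecomposable projectives, which lie in the same orbit up to shifts \cite{b}.

\begin{thm}\label{t:pure}
The following are equivalent.
\begin{itemize}
\item[(a)] The algebra $\Lambda$ is pure.
\item[(b)] For every $m\geq\max\{1,\gldim\Lambda\}$ and every reachable tilting object $U$ in $\C_m(\Lambda)$, the quiver $Q_U$ satisfies {\rm(I)--(III)}, and $Q_{\mu_jU}=\mu_j(Q_U)$ for all $j$.
\item[(c)] For infinitely many $m$, the quivers of all reachable tilting objects in $\C_m(\Lambda)$ satisfy {\rm(II)}.
\end{itemize}
\end{thm}

For the proof we pass to simple objects, following \cite{kq}. Let $P=\amalg P_i$ be a basic silting object of $\per\Pi$. It determines a bounded t-structure on $\E$, whose heart is equivalent to the category of finite dimensional $\End(P)$-modules via $\Hom(P,-)$. The simple objects $S_k$ of the heart are characterised by $\Hb(P_k,S_k)=K$ and $\Hb(P_l,S_k)=0$ for $l\neq k$. If $S_j$ is spherical, then the simple objects for $\mu_jP$ are $S_j'=S_j[1]$ and the universal extensions
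\begin{equation}\label{e:tilt}
S_k'\to S_k\to D\Hom(S_k,S_j[1])\otimes S_j[1]\to\qquad(k\neq j).
\end{equation}
This is well known, see \cite{ky,kq}. To check it, let $P_j\to B$ be the minimal left approximation. The map $\Hom(B,S_k')\to\Hom(P_j,S_k')$ is onto, because $S_k'$ has top $S_k$, and both spaces have dimension $\dim\Irr(P_j,P_k)$. The characterisation above then follows from the exchange triangle. We call (\ref{e:tilt}), together with $S_j\mapsto S_j[1]$, the {\em tilt} at $S_j$.

\begin{lemma}\label{l:ext}
If $S_j$ is spherical, the coloured quiver of the image of $P$ satisfies $q_{jk}^{(c)}=\dim\Hom(S_k,S_j[c+1])$ for $0\leq c\leq m$.
\end{lemma}

\begin{proof}
For $c=0$, both sides equal $\dim\Irr(P_j,P_k)$, as there is no loop at $j$. For $1\leq c\leq m$ we have $\Hom(S_j,S_j[c])=0=\Hom(S_j,S_j[c+1])$. So (\ref{e:tilt}) gives $\Hom(S_k',S_j'[c])\simeq\Hom(S_k,S_j[c+1])$. Now use (\ref{e:shift}) and induction on $c$.
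\end{proof}

Purity of a sequence of spherical objects is preserved by the following operations.
\begin{itemize}
\item[-] Shifting terms, or applying an autoequivalence.
\item[-] Interchanging neighbours $X,Y$ with $\Hb(X,Y)=0$. This is a braid move.
\item[-] Deleting a term. Right moves bring it to the end without changing the others.
\item[-] Rotating cyclically. Left moves give $(\Lm_{X_1}X_2,\dots,\Lm_{X_1}X_n,X_1)$, and we then apply $\Rm_{X_1}$ and shift the last term.
\end{itemize}
If $\Hb(X,Y)$ is non-zero and concentrated in degree $s$, put $\omega(X,Y)=s-1$.

\begin{lemma}\label{l:path}
Let $(X_0,\dots,X_t)$ be a pure sequence of spherical objects, with $t\geq1$. Assume that $\Hb(X_0,X_t)$ and all $\Hb(X_{s-1},X_s)$ are non-zero. Then $\omega(X_0,X_t)\geq\sum_{s=1}^t\omega(X_{s-1},X_s)$.
\end{lemma}

\begin{proof}
We use induction on $t$, and may assume that $t\geq2$. Suppose that $\Hb(X_a,X_b)\neq0$ for some $(a,b)\neq(0,t)$ with $b\geq a+2$. Then the claim follows by induction from the subsequences $(X_a,\dots,X_b)$ and $(X_0,\dots,X_a,X_b,\dots,X_t)$. So assume that there is no such pair.

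Put $Y=\Lm_{X_1}X_2$ and $e=\omega(X_0,X_1)+\omega(X_1,X_2)$. The sequence $(X_0,Y,X_3,\dots,X_t)$ is pure. There is a long exact sequence
$$V\to\Hb(X_0,X_2)\to\Hb(X_0,Y)\to V[1],$$
where $V=\Hb(X_1,X_2)\otimes\Hb(X_0,X_1)$ is non-zero and lies in degree $e+2$.

If $t=2$ and $\omega(X_0,X_2)<e$, then $\Hb(X_0,Y)$ is non-zero in the two degrees $\omega(X_0,X_2)+1$ and $e+1$, contradicting purity. If $t\geq3$, then $\Hb(X_0,X_2)=0=\Hb(X_1,X_3)$. Hence $\omega(X_0,Y)=e$ and $\omega(Y,X_3)=\omega(X_2,X_3)$, and we conclude by induction.
\end{proof}

The idea of realising a tilt by braid moves is taken from \cite{bs}, where it is used for $3$-Calabi-Yau algebras.

\begin{lemma}\label{l:puretilt}
If the simple objects for $P$ are spherical and form a pure sequence in some order, then the same holds for $\mu_jP$.
\end{lemma}

\begin{proof}
Rotate the sequence so that $S_j$ comes last. Write $k\prec l$ if $S_k$ precedes $S_l$ and $\Hb(S_k,S_l)\neq0$. In this case $\omega(S_k,S_l)\geq0$, since $S_k$ and $S_l$ are distinct simple objects of a heart. Let $A$ be the set of $k\neq j$ with $\Hom(S_k,S_j[1])\neq0$. Let $\bar A$ be the set of $l\neq j$ for which there is a chain $k\prec\dots\prec l$, possibly of length zero, with $k\in A$.

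If $l\in\bar A$ and $l\prec j$, then Lemma \ref{l:path} gives $0=\omega(S_k,S_j)\geq\omega(S_l,S_j)$, so $l\in A$. Hence $\Hb(S_l,S_j)$ is concentrated in degree $1$ for every $l\in\bar A$, and therefore $\Rm_{S_j}S_l\simeq S_l'$. For $l\notin\bar A\cup\{j\}$ we have $S_l'=S_l$.

There is no relation $l\prec l'$ with $l\in\bar A$ and $l'\notin\bar A\cup\{j\}$. By interchanging orthogonal neighbours, we can thus arrange that the terms indexed by $\bar A$ come immediately before $S_j$. Now move $S_j$ past them by right moves, and shift it. The result consists of the simple objects for $\mu_jP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pure}]
The simple objects for $\Pi$ are the images under $\iota$ of the simple $\Lambda$-modules. By (\ref{e:lag}), the functor $\iota$ takes exceptional objects to spherical objects, and is bijective on $\Hb(X,Y)$ for every exceptional pair $(X,Y)$. So it commutes with braid moves.

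Assume (a). By Lemma \ref{l:puretilt}, the simple objects for every reachable silting object are spherical and pure in some order. Lemma \ref{l:ext} and the $N$-Calabi-Yau duality in $\E$ give (II) and (III). So (b) follows from Theorem \ref{t:main}. Clearly (b) implies (c).

Assume that (a) fails. Every braid becomes positive after multiplication by a power of the full twist, and the full twist acts, up to shifts, by the inverse Serre functor \cite{b}. So some series of right moves leads from the simple modules to a sequence in which some $\Hb(X_a,X_b)$ with $a<b$ occupies two degrees. Choose a shortest such series.

We imitate it, up to shifts, by tilts in $\D^b(\Lambda)$, defined as in (\ref{e:tilt}). Call an exceptional sequence $(F_1,\dots,F_n)$ {\em positive} if $\Hb(F_a,F_b)$ lies in positive degrees for all $a<b$. The sequence of simple modules is positive. Suppose that we have reached a positive sequence, and that the next move is at $(F_a,F_{a+1})$. If $\Hb(F_a,F_{a+1})=0$, we just interchange the two terms. Otherwise this space lies in a single degree $d\geq1$, by minimality of the series.

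Tilting at $F_1,\dots,F_{a-1}$ in turn only shifts each of these terms by $[1]$. Do this $d$ times, and then tilt $d$ times at $F_{a+1}$. The only non-trivial universal extension occurs in the last tilt, for $F_a$. We obtain
$$(F_1[d],\dots,F_{a-1}[d],\ F_{a+1}[d],\ \Rm_{F_{a+1}}F_a,\ F_{a+2},\dots,F_n).$$
This sequence is positive, because $\Rm_{F_{a+1}}F_a$ is an extension of $F_a$ by copies of $F_{a+1}[d-1]$.

Only finitely many objects occur in this process, and they do not depend on $m$. For large $m$, formula (\ref{e:lag}) shows that $\iota$ commutes with all these tilts. The final sequence then gives the simple objects for a reachable silting object. By Lemma \ref{l:ext}, its coloured quiver violates (II) for all large $m$. So (c) fails.
\end{proof}

\begin{cor}
Statement {\rm(b)} of Theorem \ref{t:pure} holds in each of the following cases, where in the last two $K=\mathbb C$.
\begin{itemize}
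\item[(a)] $\Lambda$ is derived equivalent to a hereditary abelian category, for instance to the coherent sheaves on a weighted projective line.
\item[(b)] $\Lambda$ is derived equivalent to a del Pezzo surface.
\item[(c)] $\Lambda$ is the Beilinson algebra $\End(\mathcal O\amalg\dots\amalg\mathcal O(t))$ of $\mathbb P^t$.
\end{itemize}
\end{cor}

\begin{proof}
We check that $\Lambda$ is pure. In (a), an exceptional pair is, up to shifts, a pair $(X,Y)$ in the hereditary category. Since $\Ext^1(Y,X)=0$, a non-zero map $X\to Y$ is a monomorphism or an epimorphism \cite[Lemma 4.1]{hr}. If such a map exists, $\Ext^1(X,Y)$ is a quotient of $\Ext^1(Y,Y)$ or of $\Ext^1(X,X)$, and hence is zero.

On a del Pezzo surface, $\Hb(X,Y)$ is concentrated in one degree for every exceptional pair, by \cite[Section 2]{ko}. By \cite{bp}, every sequence obtained from $(\mathcal O,\dots,\mathcal O(t))$ by braid moves is, up to shifts, a strong exceptional sequence of sheaves.
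\end{proof}

For hereditary $\Lambda$, all tilting objects are reachable \cite{zz,bt}. In the other cases we make no claim about tilting objects which are not reachable.

\section{Example: a quotient of type $A_4$, $m=2$}

We show that neither (III$'$) for $Q_T$ nor (II) for $Q_{T'}$ can be omitted from Theorem \ref{t:main}. Let $\C$ be the stable module category of the self-injective Nakayama algebra with three simple modules and Loewy length five. It is equivalent to $\D^b(KA_4)/\tau^3$. Since $[2]\simeq\tau^{-5}$ in $\D^b(KA_4)$, it is $3$-Calabi-Yau.

Let $X$ be a simple module, and let $Y$ be the module of length two with socle $X$. The indecomposable objects are $X_s=X[s]$ and $Y_s=Y[s]$, for $s\in\Z/6$. A direct calculation with uniserial modules shows that the stable Hom spaces have dimension at most one, and are non-zero for the following $s$.
$$\begin{array}{c|c|c|c}
\Hom(X,X_s)&\Hom(X,Y_s)&\Hom(Y,X_s)&\Hom(Y,Y_s)\\ \hline
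0,3&0,5&3,4&0,3,4,5
\end{array}$$
It follows that $X\amalg X_3$ is tilting. The exchange triangles with respect to $X$ are
$$X_3\to X\to Y\to,\quad Y\to0\to Y_1\to,\quad Y_1\to0\to Y_2\to,\quad Y_2\to X\to X_3\to,$$
and those with respect to $Y$ are
$$X\to Y\to X_4\to,\quad X_4\to0\to X_5\to,\quad X_5\to0\to X\to.$$
Let vertex $1$ correspond to $X$. Using also the shifts of these triangles, we find the following colours, each with multiplicity one.
$$\begin{array}{l|c|c}
&1\to2&2\to1\\ \hline
T=X\amalg X_3&0&0\\
\mu_2T=X\amalg Y&0&2\\
\mu_2^2T=X\amalg Y_1&1&1\text{ and }2
\end{array}$$
In the first mutation both quivers are monochromatic, but $Q_T$ violates (III$'$). The rule fails, since the colour of $1\to2$ does not change. The second mutation starts from the coloured quiver of type $A_2$, which satisfies (I)--(III), and leads to a quiver which is not monochromatic.

\section{Example: a mutation class without a categorical model}

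Consider the following further condition, which holds in $m$-cluster categories by \cite[Proposition 5.1]{bt}. It guarantees that the arrows created by a mutation either add to the existing ones or cancel against them.
\begin{itemize}
\item[(IV)] If $q_{ij}^{(e)}$, $q_{jk}^{(0)}$ and $q_{ik}^{(c)}$ are all non-zero, then $c\in\{e,e+1\}$.
\end{itemize}

\begin{proposition}
For every $m\geq2$ there is a coloured quiver $Q$ with four vertices such that:
\begin{itemize}
\item[(a)] every iterated mutation of $Q$ satisfies {\rm(I)--(IV)};
\item[(b)] no tilting object $T$, in any category $\C$ as in section 1, satisfies $Q_{\mu T}=\mu(Q)$ for all $\mu\in\{\mathrm{id},\mu_2,\mu_3,\mu_2\mu_3\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Define positive integers $u_s=u_{-s}$ by $u_0=2$, $u_1=5$ and $u_{s+1}=5u_s-u_{s-1}$. They satisfy $u_su_t=u_{s+t}+u_{s-t}$. Given distinct $p_1,\dots,p_4\in\Z/(m+2)$ and arbitrary $x_1,\dots,x_4\in\Z$, let $Q(p,x)$ have $u_{x_i-x_k}$ arrows from $i$ to $k\neq i$. Their colour is the residue of $p_k-p_i-1$ modulo $m+2$, which lies in $\{0,\dots,m\}$. This quiver satisfies (I)--(IV).

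If no $k$ has $p_k=p_j+1$, mutation at $j$ just replaces $p_j$ by $p_j+1$. If $p_k=p_j+1$, then for $i\neq j,k$ we have
$$u_{x_i-x_j}u_{x_j-x_k}-u_{x_i-x_k}=u_{x_i-(2x_j-x_k)}.$$
So mutation at $j$ interchanges $p_j$ and $p_k$, and replaces $x_k$ by $2x_j-x_k$. Thus (a) holds for every $Q(p,x)$.

Let $Q$ be given by $p_i=x_i=i$. The quivers in (b) are as follows.
$$\begin{array}{l|c|c|c}
&\text{vertices in positions }1,2,3,4&x&\text{multiplicity}\\ \hline
Q&1,2,3,4&(1,2,3,4)&\\
\mu_2Q&1,3,2,4&(1,2,1,4)&q_{13}^{(0)}=2\\
\mu_3Q&1,2,4,3&(1,2,3,2)&q_{24}^{(0)}=2\\
\mu_2\mu_3Q&1,4,2,3&(1,2,3,2)&q_{14}^{(0)}=5
\end{array}$$
Suppose that $T$ as in (b) exists. In each row the multiplicities at vertex $1$ have no common factor, so all $d_i$ equal $1$ by Proposition \ref{p:sym}(b). Hence each Gabriel quiver consists of the arrows of colour $0$. These join each listed vertex to the next one and, when $m=2$, the last one to the first.

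Let $I$ be the ideal of $\C$ generated by $\Hom(T_4,T_1)$, and put $H_{ik}=\Hom(T_i,T_k)/I$. Consider one of the last three rows, with $(i,k)$ as in its last column. The corresponding tilting object has $T_1$, $T_4$, $T_i$ and $T_k$ as summands. Any path from $i$ to $k$ of length greater than one passes through $4$ and later through $1$. Conversely, since $i\neq4$, no map in $I(T_i,T_k)$ is irreducible. So $H_{ik}$ is the space of irreducible maps, and
$$\dim H_{13}=2,\qquad\dim H_{24}=2,\qquad\dim H_{14}=5.$$

The first row shows that $H_{13}=H_{23}H_{12}$ and $H_{14}=H_{34}H_{13}$. Choose a basis $g_1f_1,g_2f_2$ of $H_{13}$, with $f_s\in H_{12}$ and $g_s\in H_{23}$. Then $H_{14}\subseteq H_{24}f_1+H_{24}f_2$, so $\dim H_{14}\leq4$. This is a contradiction.
\end{proof}

The last step is a form of a rank inequality for tensors from \cite{chlw}. For $m\geq3$ the arrows of colour $0$ in $Q$ form an acyclic quiver. So the obstruction is not the requirement that $\End(T)$ be finite dimensional, but the associativity of composition.

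\end{document}
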